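# Empirical likelihood tests for stochastic ordering: a short proof of the null limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the theorem of El Barmi and McKeague on the asymptotic null distribution of their empirical likelihood statistic for stochastic ordering among $k$ distributions. The statistic is the mean of a local log-likelihood ratio over the pooled observations. We compare it with the mean over $m$ observations drawn at random. The error is of order $m^{-1/2}$ uniformly in the sample sizes, and for fixed $m$ the multivariate central limit theorem applies. The proof needs no empirical process theory, no separate treatment of the tails and no formula for the order-restricted estimator. The same argument covers the one-sample statistics.

## 1. Introduction

When several populations are compared, the question is often whether they differ in a stated direction. The classical way of expressing such a direction is the stochastic ordering of Lehmann [10]. For cdfs $F_1,\dots,F_k$, the notation $F_1\succ\cdots\succ F_k$ means that $F_1\le\cdots\le F_k$ everywhere and that the $F_j$ are not all equal. Robertson, Wright and Dykstra [12] give a general account of inference under restrictions of this kind.

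Our aim is an elementary derivation of the limit theory for the empirical likelihood (EL) test of equality against this ordering.

EL is due to Owen [11]. Einmahl and McKeague [5] obtained omnibus tests by forming an EL ratio at each point of the line and integrating its logarithm. The one-sample statistic of this type was studied further by Wellner and Koltchinskii [13] and Jager and Wellner [8]. El Barmi and McKeague [6] carried the construction over to ordered alternatives and found the null limit for every $k$.

The proof in [6] splits the integral into a central part and two tails. The central part is handled by a uniform expansion, the Glivenko–Cantelli theorem and Donsker's theorem, and the tails are referred to a result in [5]. A martingale argument then allows integration against the empirical cdf. The $k$-sample case, given in outline, also uses the isotonic regression formula for the constrained estimator and the uniform consistency of that estimator, from El Barmi and Mukerjee [7]. We know of no other proof of the $k$-sample theorem.

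Our contribution is a proof that uses none of these tools. An integral against the empirical cdf is the expected value of the integrand at a randomly chosen observation, so it can be estimated from $m$ random draws. One moment bound controls the error over the whole line. The $m$ chosen observations have a negligible effect on the empirical cdfs, so what remains is a finite-dimensional problem.

The ingredients have precedents. Cremers and Kadelka [4] showed that finite-dimensional convergence and uniform integrability suffice for the convergence of integrals against a fixed measure; see also Bogachev and Miftakhov [1]. Studying an empirical measure through finitely many draws is a standard device in the theory of exchangeability, as in Kallenberg [9]. Lemma 1 below is a binomial case of Chernoff's [3] approximation of a likelihood ratio by distances to cones, and we prove it with the form of Taylor's formula used in [8]. Lemma 2 rests on Chernoff's bound [2]. What we add is the use of random draws for this statistic, whose integrating measure depends on the data. All the facts needed from these sources are proved below.

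Section 2 defines the statistics and states the theorems, first for one sample and then for $k$ samples. Section 3 discusses some by-products of the method, and Section 4 contains the proofs.

## 2. Empirical likelihood approach

### 2.1. Ordering relative to a specified distribution

Let $\hat F$ be the empirical cdf of a random sample $X_1,\dots,X_n$ from $F$. The hypotheses are $H_0: F=F_0$ and $H_1: F\succ F_0$, with $F_0$ given.

A distribution on the data points is determined by its cdf at $x$ and by its conditional distributions on the two sides of $x$. A hypothesis about $F(x)$ leaves the conditional distributions free, so they drop out of the EL ratio. What is left is the binomial likelihood
$$
L_x(z)=z^{\,n\hat F(x)}(1-z)^{\,n(1-\hat F(x))},\qquad 0\le z\le1,
$$
where $0^0=1$. As in [6], we work with the ratio in this reduced form:
$$
\mathcal R(x)=\frac{L_x(F_0(x))}{\sup\{L_x(z):0\le z\le F_0(x)\}},\qquad 0<F_0(x)<1 .
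$$
The two test statistics are
$$
T_n=-2\int\log\mathcal R(x)\,dF_0(x),\qquad T_n^*=-2\int\log\mathcal R(x)\,d\hat F(x).
$$

**Theorem 1** ([6], Theorem 1 and Remark 1). *Suppose that $H_0$ holds with $F_0$ continuous, and let $B$ be a standard Brownian bridge. Then both $T_n$ and $T_n^*$ converge in distribution to*
$$
\int_0^1\frac{B^2(t)}{t(1-t)}\,I(B(t)\ge0)\,dt .
$$

**Remark 1.** In [6] the integral defining $T_n$ is restricted to the range of the data. Theorem 1 holds with or without this restriction.

### 2.2. Ordering among $k$ distributions

Now take $k\ge2$ independent random samples, the $j$th having size $n_j$, cdf $F_j$ and empirical cdf $\hat F_j$. Let $n=\sum_j n_j$, and let $\hat F$ be the empirical cdf of the pooled sample. We assume that $n_j/n\to w_j>0$, which includes the fixed proportions considered in [6]. The hypotheses are $H_0:F_1=\cdots=F_k$ and $H_1:F_1\succ\cdots\succ F_k$.

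Reducing each sample as in Section 2.1 gives
$$
L_x(\mathbf z)=\prod_{j=1}^k z_j^{\,n_j\hat F_j(x)}(1-z_j)^{\,n_j(1-\hat F_j(x))},\qquad \mathbf z\in[0,1]^k,
$$
and
$$
\mathcal R(x)=\frac{\sup\{L_x(\mathbf z):z_1=\cdots=z_k\}}{\sup\{L_x(\mathbf z):z_1\le\cdots\le z_k\}},\qquad
T_n=-2\int\log\mathcal R(x)\,d\hat F(x).
$$
Equation (5) of [6] is the closed form of this ratio, which we shall not need.

Give $\mathbb R^k$ the Euclidean structure with norm $\|\mathbf y\|^2=\sum_jw_jy_j^2$. Let $E_{\mathbf w}[\mathbf y\mid\mathcal I]$ be the point nearest to $\mathbf y$ in the cone $\mathcal I=\{\mathbf z\in\mathbb R^k:z_1\le\cdots\le z_k\}$. For independent standard Brownian bridges $B_1,\dots,B_k$, put
$$
\mathbf B=(B_1/\sqrt{w_1},\dots,B_k/\sqrt{w_k}),\qquad \overline B=\sum_{j=1}^k\sqrt{w_j}\,B_j .
$$

**Theorem 2** ([6], Theorem 2). *If the $k$ samples come from the same continuous cdf, then*
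$$
T_n\xrightarrow{d}\sum_{j=1}^kw_j\int_0^1\frac{\big(E_{\mathbf w}[\mathbf B(t)\mid\mathcal I]_j-\overline B(t)\big)^2}{t(1-t)}\,dt. \tag{1}
$$

## 3. Discussion

The tails need no special treatment because the local statistic is already standardized. Its value at a randomly chosen observation has an exponential moment that is bounded uniformly in the sample sizes (Lemma 2). By Jensen's inequality, the same lemma gives
$$
E\,e^{T_n/4}\le 2\cdot3^k
$$
under $H_0$, for all sample sizes. Hence all moments converge in Theorems 1 and 2.

The proof uses only that $\mathcal I$ is a closed convex cone containing the constant vectors. It therefore applies unchanged to the tree, umbrella and other quasi-orderings discussed in [6]. Taking $\mathbb R^k$ in place of $\mathcal I$ gives the omnibus test, whose two-sample case is Theorem 2a of [5].

The method is specific to statistics of integral type. A supremum cannot be estimated from a bounded number of random points without some control of the sample paths.

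## 4. Proofs

We treat both settings together, regarding Section 2.1 as the case $k=1$, $w_1=1$. Since the null cdf is continuous, applying it to every observation leaves each statistic unchanged almost surely. We may thus assume that the pooled observations $X_1,\dots,X_n$ are independent and uniform on $(0,1)$.

Let $\mathbf 1=(1,\dots,1)$. The numerator and denominator of $\mathcal R(t)$ maximize $L_t$ over $t\mathbf 1+C_0$ and $t\mathbf 1+C_1$, respectively, for cones with $\mathbf 0\in C_0\subset C_1$:
$$
(C_0,C_1)=(\{0\},(-\infty,0])\ \text{ in Theorem 1},\qquad (C_0,C_1)=(\mathbb R\mathbf 1,\mathcal I)\ \text{ in Theorem 2}.
$$
Define
$$
K(a,z)=a\log\frac az+(1-a)\log\frac{1-a}{1-z}\ \ge 0,\qquad D_t(\mathbf z)=2\sum_{j=1}^kn_jK(\hat F_j(t),z_j),
$$
with the usual conventions at $0$ and $1$, and with $K(a,z)=\infty$ for $z\notin[0,1]$. As $D_t(\mathbf z)$ and $-2\log L_t(\mathbf z)$ differ by a term free of $\mathbf z$,
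$$
\ell_n(t):=-2\log\mathcal R(t)=\inf_{t\mathbf 1+C_0}D_t-\inf_{t\mathbf 1+C_1}D_t,\qquad 0\le\ell_n(t)\le D_t(t\mathbf 1). \tag{2}
$$
The Gaussian counterpart of (2) is
$$
Z(t)=\frac{\psi(\mathbf B(t))}{t(1-t)},\qquad\text{where}\quad \psi(\mathbf y)=\inf_{\mathbf u\in C_0}\|\mathbf y-\mathbf u\|^2-\inf_{\mathbf u\in C_1}\|\mathbf y-\mathbf u\|^2 .
$$
The function $\psi$ is continuous, and $0\le\psi(\mathbf y)\le\|\mathbf y\|^2$.

The limit claimed in each theorem has the law of $T=\int_0^1Z(t)\,dt$. In Theorem 1, $\psi(y)=y^2I(y\le0)$, and $-B$ has the law of $B$. In Theorem 2, put $\mathbf p=E_{\mathbf w}[\mathbf y\mid\mathcal I]$ and $\bar y=\sum_jw_jy_j$. The points $\mathbf p+s(\mathbf p-\bar y\mathbf 1)$ lie in $\mathcal I$ for $s>-1$, and their distance from $\mathbf y$ is least at $s=0$. So $\mathbf y-\mathbf p$ is orthogonal to $\mathbf p-\bar y\mathbf 1$, and
$$
\psi(\mathbf y)=\|\mathbf y-\bar y\mathbf 1\|^2-\|\mathbf y-\mathbf p\|^2=\|\mathbf p-\bar y\mathbf 1\|^2,
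$$
in agreement with (1).

The first lemma is deterministic and concerns a single point $t$. Let $\mathbf Y_n(t)$ be the vector with coordinates $\sqrt n(\hat F_j(t)-t)$.

**Lemma 1.** *Fix $t\in(0,1)$ and $M<\infty$. Then*
$$
\ell_n(t)-\frac{\psi(\mathbf Y_n(t))}{t(1-t)}\to0,
$$
*uniformly over data sets with $\|\mathbf Y_n(t)\|\le M$.*

*Proof.* Put $\mathbf y=\mathbf Y_n(t)$ and
$$
f_n(\mathbf u)=D_t(t\mathbf 1+\mathbf u/\sqrt n),\qquad f(\mathbf u)=\frac{\|\mathbf y-\mathbf u\|^2}{t(1-t)} .
$$
Since $C_0$ and $C_1$ are cones, it suffices to show that $\inf_{C_i}f_n-\inf_{C_i}f\to0$ uniformly, for $i=0,1$.

For large $n$, every $\hat F_j(t)$ lies in $(0,1)$. The function $K(\cdot,z)$ and its derivative vanish at $z$, and its second derivative at $a$ is $1/\{a(1-a)\}$. Wherever $f_n$ is finite, Taylor's formula therefore gives
$$
f_n(\mathbf u)=\sum_{j=1}^k\frac{n_j}{n}\,\frac{(y_j-u_j)^2}{\xi_j(1-\xi_j)},
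$$
with $\xi_j$ between $t+y_j/\sqrt n$ and $t+u_j/\sqrt n$. Thus $f_n-f\to0$ uniformly for bounded $\mathbf y$ and $\mathbf u$.

For large $n$, both $f_n$ and $f$ are at least $\|\mathbf y-\mathbf u\|^2$ everywhere, because $\xi(1-\xi)\le1/4$. Both are bounded at $\mathbf u=\mathbf 0\in C_i$. The infima may therefore be restricted to one fixed ball, on which the convergence is uniform. ∎

From now on $T_n$ denotes any of the three statistics. Each has the form $\int\ell_n\,d\mu_n$, where $\mu_n$ is either the pooled empirical distribution or the uniform distribution. Given the data, let $\tau_1,\tau_2,\dots$ be independent draws from $\mu_n$. In the empirical case we take $\tau_r=X_{I_r}$, where the indices $I_r$ are uniform on $\{1,\dots,n\}$ and independent of each other and of the data.

**Lemma 2.** *For all sample sizes, $E\exp\{\ell_n(\tau_1)/4\}\le2\cdot3^k$.*

*Proof.* Let $S$ be binomial $(N,t)$ and put $V=NK(S/N,t)$, with $V=0$ if $N=0$. For an integer $s\in[Nt,N]$, the likelihood ratio of the parameter $s/N$ to the parameter $t$ has mean one and is nondecreasing in $S$. At $S=s$ it equals $e^{NK(s/N,t)}$, so Markov's inequality gives $P(S\ge s)\le e^{-NK(s/N,t)}$. Apply this to the least such $s$ with $NK(s/N,t)\ge v$, if there is one, and argue symmetrically below $Nt$. We obtain Chernoff's bound $P(V\ge v)\le2e^{-v}$, whence
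$$
E\,e^{V/2}\le1+\int_0^\infty e^{-v/2}\,dv=3 .
$$

Suppose that $\mu_n$ is empirical, and condition on $I_1$ and on $\tau_1=t$. The other $n-1$ observations remain independent and uniform. Let $V_j$ be the variable $V$ formed from those in the $j$th sample, with $S$ counting the ones at or below $t$. If sample $j$ does not contain the chosen observation, then $n_jK(\hat F_j(t),t)=V_j$. If it does, convexity of $K(\cdot,t)$ gives
$$
n_jK(\hat F_j(t),t)\le K(1,t)+V_j=\log(1/t)+V_j .
$$
By (2),
$$
e^{\ell_n(t)/4}\le t^{-1/2}\prod_{j=1}^ke^{V_j/2}.
$$
The $V_j$ are independent, so the right side has conditional mean at most $3^kt^{-1/2}$. Since $\tau_1$ is uniform, integrating over $t$ gives the result. If $\mu_n$ is uniform, no observation is set aside and the factor $t^{-1/2}$ is absent. ∎

**Proof of Theorems 1 and 2.** Fix $m$, let $U_1,\dots,U_m$ be independent uniform variables independent of $\mathbf B$, and put
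$$
A_{n,m}=\frac1m\sum_{r=1}^m\ell_n(\tau_r),\qquad A_m=\frac1m\sum_{r=1}^mZ(U_r).
$$
Given the data, the terms of $A_{n,m}$ are i.i.d. with mean $T_n$. Given $\mathbf B$, those of $A_m$ are i.i.d. with mean $T$. The unconditional second moments of the terms are at most a constant $c$ depending only on $k$. For $A_{n,m}$ this follows from Lemma 2. For $A_m$ it holds because $0\le Z(t)\le\sum_jB_j^2(t)/\{t(1-t)\}$, which is $\chi_k^2$ for every $t$. Hence $T$ is finite almost surely, and
$$
E(A_{n,m}-T_n)^2\le c/m,\qquad E(A_m-T)^2\le c/m. \tag{3}
$$

We next show that
$$
A_{n,m}\xrightarrow{d}A_m\qquad\text{as }n\to\infty. \tag{4}
$$
Start with $k$ uniform samples of sizes $n_1,\dots,n_k$, independent of the $U_r$. If $\mu_n$ is uniform, use them as the data and take $\tau_r=U_r$. If $\mu_n$ is empirical, choose the indices $I_r$ independently of everything else, and overwrite observation $I_r$ by $U_r$, for $r=1,\dots,m$ in turn. Whatever the indices, the resulting $n$ values are independent and uniform, so they may serve as the data. With probability at least $1-m^2/n$ the indices are distinct, and then $\tau_r=U_r$ for all $r\le m$. In both cases, therefore, it suffices to prove (4) for $m^{-1}\sum_r\ell_n(U_r)$.

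Condition on $(U_1,\dots,U_m)=(t_1,\dots,t_m)\in(0,1)^m$. The original samples are unaffected by this conditioning, and overwriting changes each $\hat F_j$ by at most $m/n_j=o(n^{-1/2})$. The multivariate central limit theorem thus gives
$$
(\mathbf Y_n(t_1),\dots,\mathbf Y_n(t_m))\xrightarrow{d}(\mathbf B(t_1),\dots,\mathbf B(t_m)).
$$
By Lemma 1 and the continuity of $\psi$, it follows that $m^{-1}\sum_r\ell_n(t_r)\xrightarrow{d}m^{-1}\sum_rZ(t_r)$. Integrating over $(t_1,\dots,t_m)$, with bounded convergence, yields (4).

Finally, let $h$ be bounded with Lipschitz constant one. By (3) and (4),
$$
\limsup_{n\to\infty}|Eh(T_n)-Eh(T)|\le2\sqrt{c/m}.
$$
As $m$ is arbitrary, $T_n\xrightarrow{d}T$. ∎

**Proof for Remark 1.** Set $\ell_n(t)=0$ outside the range of the data. Lemma 2 still holds, because $\ell_n$ has only decreased. Lemma 1 still holds, because $\|\mathbf Y_n(t)\|\le M$ forces $0<\hat F(t)<1$ for large $n$. The preceding proof uses no other property of $\ell_n$. ∎

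## References

[1] Bogachev, V.I. and Miftakhov, A.F. On weak convergence of finite-dimensional and infinite-dimensional distributions of random processes. Preprint 15102, SFB 701, Universität Bielefeld.

[2] Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.* **23** 493–507.

[3] Chernoff, H. (1954). On the distribution of the likelihood ratio. *Ann. Math. Statist.* **25** 573–578.

[4] Cremers, H. and Kadelka, D. (1986). On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L^E_p$. *Stochastic Process. Appl.* **21** 305–317.

[5] Einmahl, J.H.J. and McKeague, I.W. (2003). Empirical likelihood based hypothesis testing. *Bernoulli* **9** 267–290.

[6] El Barmi, H. and McKeague, I.W. (2013). Empirical likelihood-based tests for stochastic ordering. *Bernoulli* **19** 295–307. arXiv:1302.0163.

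[7] El Barmi, H. and Mukerjee, H. (2005). Inferences under a stochastic ordering constraint: The $k$-sample case. *J. Amer. Statist. Assoc.* **100** 252–261.

[8] Jager, L. and Wellner, J.A. (2007). Goodness-of-fit tests via phi-divergences. *Ann. Statist.* **35** 2018–2053.

[9] Kallenberg, O. (1973). Canonical representations and convergence criteria for processes with interchangeable increments. *Z. Wahrsch. Verw. Gebiete* **27** 23–36.

[10] Lehmann, E.L. (1955). Ordered families of distributions. *Ann. Math. Statist.* **26** 399–419.

[11] Owen, A.B. (1988). Empirical likelihood ratio confidence intervals for a single functional. *Biometrika* **75** 237–249.

[12] Robertson, T., Wright, F.T. and Dykstra, R.L. (1988). *Order Restricted Statistical Inference*. Chichester: Wiley.

[13] Wellner, J.A. and Koltchinskii, V. (2003). A note on the asymptotic distribution of Berk–Jones type statistics under the null hypothesis. In *High Dimensional Probability III* 321–332. Basel: Birkhäuser.
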